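\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\wi}{\widetilde}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem*{Main}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Morse numbers of finite covers]
{Morse numbers of finite covers and ranks of boundary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a closed connected manifold of dimension at least $6$ with free
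abelian fundamental group. A.~V.~Pajitnov proved that the Morse number of
the $k$-fold cyclic cover defined by a cohomology class $\xi$, divided by
$k$, has a limit, and he computed the asymptotics for generic $\xi$.

We give a short proof of this theorem. It uses the handle moves from the
proof of the $s$-cobordism theorem, prime avoidance, and the Smith normal
form. The proof also shows that for every $\xi\neq0$ the limit is an
integer and the error term is bounded. The same method proves Pajitnov's
conjecture on nested towers of finite covers.
\end{abstract}

\maketitle

\section*{Introduction and the statement of the result}

The \emph{Morse number} $\MM(M)$ of a closed connected smooth manifold $M$
is the least number of critical points of a Morse function on $M$, or,
equivalently, the least number of handles needed to build $M$. For simply
connected manifolds of dimension at least $6$, S.~Smale \cite{Sm}
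expressed it through the integral homology. For other fundamental groups
its exact computation leads to hard problems of stable algebra, studied by
V.~V.~Sharko \cite{Sh1,Sh2}.

M.~Gromov asked how the Morse number grows along a sequence of finite
covers of $M$ (see \cite[\S2.1]{MTW} for a recent discussion of questions
of this kind). A.~V.~Pajitnov \cite{Pa} answered this for cyclic covers
when $\dim M\geq6$ and $\pi_1(M)$ is free abelian. Our aim is to give an
elementary proof of his theorem.

We first recall the invariants involved. Let $G=\pi_1(M)\approx\Z^m$ and
$\Lambda=\Z[G]$. Fix a triangulation of $M$, and let $C_*=C_*(\wi M)$ be
the chain complex of the universal cover. It consists of free
$\Lambda$-modules $C_i$ of finite ranks $c_i$, and we regard its boundary
operators $\partial_i:C_i\to C_{i-1}$ as matrices.
\begin{itemize}
\item $B_i(M)$ is the dimension of $H_i(C_*)$ after tensoring with the
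fraction field of $\Lambda$.
\item $Q_i(M)$ is the number of integers $j\geq1$ for which the ideal
generated by the $j\times j$ minors of $\partial_{i+1}$ is non-zero and
lies in $p\Lambda$ for some prime number $p$. In the language of
\cite{Pa}, these ideals are the terms of the reduced Fitting sequence
which are not numerically prime.
\end{itemize}
Put $B(M)=\sum_iB_i(M)$ and $Q(M)=\sum_iQ_i(M)$.

An \emph{integral hyperplane} in $H^1(M)=\Hom(G,\Z)$ is a direct summand
of rank $m-1$. Given a non-zero $\xi\in H^1(M)$, choose $t\in G$ with
$G=\Ker\xi\times\langle t\rangle$. We write $M(\xi,k)$ for the $k$-fold
cyclic cover of $M$ with fundamental group
$\Ker\xi\times\langle t^k\rangle$.

\begin{Main}
Suppose that $\dim M\geq6$ and $\pi_1(M)\approx\Z^m$, $m\geq1$.
\begin{enumerate}
\item For every non-zero $\xi\in H^1(M)$ there are integers $\mu(M,\xi)$
and $a$ such that
$$
k\,\mu(M,\xi)\leq\MM(M(\xi,k))\leq k\,\mu(M,\xi)+a
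\qquad\text{for all } k\geq1.
$$
In particular, $\MM(M(\xi,k))/k$ converges to $\mu(M,\xi)$.
\item There is a finite union $\gM\subset H^1(M)$ of integral hyperplanes
such that
$$\mu(M,\xi)=B(M)+2Q(M)$$
for every non-zero $\xi\notin\gM$.
\end{enumerate}
\end{Main}

\noindent\emph{Remarks.}
1) This contains the Main Theorem of \cite{Pa}, where the existence of the
limit is proved for all $\xi\neq0$, and the estimate with bounded error
for $\xi\notin\gM$. Formula \eqref{mu} below gives $\mu(M,\xi)$ for every
$\xi\neq0$.

2) The proof in \cite{Pa} is the only earlier one known to us. It relies
on the Quillen--Suslin theorem, on Sharko's theory of minimal complexes
and their realization by Morse functions, on a structure theorem for
homology over localizations of $\Lambda$ \cite[Th.~3.2]{Pa}, and on
splitting $M$ along a hypersurface with fundamental group $\Ker\xi$. We
use none of these, and no Novikov rings. The results that we quote are
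textbook facts; those on handles are stated at the beginning of \S3.

3) The same estimates hold for the critical points of each index
separately (Remark \ref{index}). In \S5 we treat arbitrary finite covers
and prove the conjecture stated at the end of \cite{Pa}.

\medskip
Here is the plan of the proof. For a matrix $A$ over a commutative ring,
let $\rho(A)$ be the least rank of its image under a homomorphism to a
field. The number $\nu=\sum c_i-2\sum\rho(\partial_i)$ is a homotopy
invariant, and therefore a lower bound for the Morse number. If $\rho(A)$
is large compared with the dimension of the ring, then elementary
operations create an entry $1$ in $A$ (\S1). For a boundary matrix this
means that two handles cancel. Hence the Morse number exceeds $\nu$ by at
most a constant depending only on $m$ and $\dim M$ (\S3). Every finite
cover of $M$ again has fundamental group $\Z^m$, so one constant serves
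for all of them. What remains is to estimate $\nu$ for the covers, and
this is linear algebra over fields (\S2).

\section{The minimal rank of a matrix}

In this section $R$ is a non-zero commutative ring with unit. A \emph{free
complex} is a chain complex of finitely generated free $R$-modules,
concentrated in finitely many non-negative degrees. An \emph{elementary
operation} on a matrix adds a multiple of one row to another row, or a
multiple of one column to another column.

\begin{defi}
The \emph{minimal rank} of a matrix $A$ over $R$ is
$$\rho(A)=\min_\varphi\,\rk\varphi(A),$$
where $\varphi$ runs over all ring homomorphisms from $R$ to fields. For a
free complex $C_*$ with ranks $c_i$ and boundary operators $\partial_i$,
put
$$
\nu_i(C_*)=c_i-\rho(\partial_i)-\rho(\partial_{i+1}),\qquad
\nu(C_*)=\sum_i\nu_i(C_*).
$$
\end{defi}

Note that deleting one row or one column lowers $\rho$ by at most $1$.

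\begin{lemm}\label{inv}
The numbers $\nu_i(C_*)$ depend only on the chain homotopy type of $C_*$.
\end{lemm}

\begin{proof}
For a homomorphism $\varphi:R\to F$ to a field we have
$$
\sum_{j\leq i}(-1)^{i-j}\dim_FH_j(C_*\otimes_\varphi F)
=\sum_{j\leq i}(-1)^{i-j}c_j-\rk\varphi(\partial_{i+1}).
$$
Take the maximum over $\varphi$. It follows that
$\chi_i=\sum_{j\leq i}(-1)^{i-j}c_j-\rho(\partial_{i+1})$ is a homotopy
invariant. Finally, $\nu_i=\chi_i+\chi_{i-1}$.
\end{proof}

The next two statements are known. They belong to the stable range theory
of H.~Bass \cite{Ba} and of D.~Eisenbud and E.~G.~Evans \cite{EE}, and the
device of treating one minor at a time comes from the constructive proofs
of T.~Coquand, H.~Lombardi and C.~Quitt\'e \cite{CLQ} (see also
\cite{Du}). We include the proofs.

\begin{lemm}\label{avoid}
Let $R$ be Noetherian of Krull dimension less than $s$, and let
$a_1,\dots,a_s,b\in R$. Then there are $x_1,\dots,x_s\in R$ such that
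every prime ideal containing all the elements $a_j'=a_j+bx_j$ contains
$b$.
\end{lemm}

\begin{proof}
We choose the $x_j$ successively, so that every prime ideal which contains
$a_1',\dots,a_j'$ but not $b$ has height at least $j$. For $j=0$ this is
automatic, and for $j=s$ it gives the lemma.

Suppose that $x_1,\dots,x_{j-1}$ are chosen. Let $P_1,\dots,P_l$ be those
minimal primes over $(a_1',\dots,a_{j-1}')$ which do not contain $b$. None
of them contains another, so for each $\alpha$ there is an element
$y_\alpha\notin P_\alpha$ lying in all $P_\beta$ with $\beta\neq\alpha$.
Let $x_j$ be the sum of those $y_\alpha$ for which $a_j\in P_\alpha$. Each
$P_\alpha$ then contains exactly one of $a_j$ and $bx_j$, so
$a_j'\notin P_\alpha$. A prime ideal containing $a_1',\dots,a_j'$ but not
$b$ therefore strictly contains some $P_\alpha$, and has height at least
$j$.
\end{proof}

\begin{prop}\label{pivot}
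Let $R$ be Noetherian of Krull dimension less than $s$, and let $A$ be a
matrix over $R$ with $\rho(A)\geq s+2$. Then elementary operations
transform $A$ into a matrix with first column $(1,0,\dots,0)^T$.
\end{prop}

\begin{proof}
Separate the first row and the first column:
$$
A=\begin{pmatrix}*&*\\ v&A'\end{pmatrix},\qquad\rho(A')\geq s.
$$
Column operations allow us to add to $v$ any vector of the form $A'y$,
leaving $A'$ unchanged. Let $Z(v)$ be the set of prime ideals containing
all the coordinates of $v$.

Take an $s\times s$ minor $\delta$ of $A'$, and let $a_1,\dots,a_s$ be the
coordinates of $v$ in the rows of this minor. Choose $x_1,\dots,x_s$ by
Lemma \ref{avoid} with $b=\delta^2$. By Cramer's rule there is a vector
$y$ such that $A'y$ has coordinates $\delta x_1,\dots,\delta x_s$ in these
rows. Put $v'=v+\delta A'y$. A prime $P\in Z(v')$ contains all the
elements $a_j+\delta^2x_j$, hence contains $\delta$. Since
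$v'\equiv v\pmod\delta$, it also belongs to $Z(v)$. Thus
$$Z(v')\subset\{P\in Z(v)\mid\delta\in P\}.$$

Perform this step for each $s\times s$ minor of $A'$ in turn. No prime
ideal contains all these minors, because $\rho(A')\geq s$. So we end with
$Z(v)=\varnothing$, which means that the coordinates of $v$ generate the
unit ideal. Adding a suitable combination of the other rows to the first
row makes the corner entry equal to $1$. We then use this entry to clear
the rest of the first column.
\end{proof}

\section{A numerical invariant $r(A,\xi)$}

In this section $A$ is a matrix over $\Lambda=\Z[G]$ and $\xi:G\to\Z$ is a
non-zero homomorphism. With $t$ as in the Introduction and
$R=\Z[\Ker\xi]$, we have $\Lambda=R[t,t^{-1}]$. This ring is a free module
of rank $k$ over its subring $\Lambda_k=R[t^k,t^{-k}]$. The map defined by
$A$ is therefore also given by a matrix $A^{(k)}$ over $\Lambda_k$, with
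$k$ times as many rows and columns.

\begin{defi}
A homomorphism $\varphi:R\to F$ to a field, applied to the coefficients,
turns $A$ into a matrix $\varphi(A)$ over $F[t,t^{-1}]$. Put
$$r(A,\xi)=\min_\varphi\,\rk_{F(t)}\varphi(A).$$
\end{defi}

The \emph{width} $w(e)$ of a non-zero Laurent polynomial $e$ in $t$ is the
difference between its highest and lowest exponents. By convention, every
matrix has a minor of order $0$, equal to $1$.

\begin{prop}\label{cyclic}
If all non-zero minors of $A$ have width at most $D$, then
$$k\,r(A,\xi)-D\leq\rho(A^{(k)})\leq k\,r(A,\xi)
\qquad\text{for all }k\geq1.$$
\end{prop}

\begin{proof}
A homomorphism $\psi:\Lambda_k\to F$ to a field is the same as a
homomorphism $\varphi:R\to F$ together with a non-zero element
$u=\psi(t^k)\in F$. The algebra
$$E=\Lambda\otimes_\psi F=F[t,t^{-1}]/(t^k-u)$$
has dimension $k$ over $F$. The matrix $\varphi(A)$ defines a map of free
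$E$-modules, and $\psi(A^{(k)})$ is the matrix of this map over $F$.

The ring $F[t,t^{-1}]$ is a principal ideal domain. So $\varphi(A)$ is
equivalent to a diagonal matrix with non-zero entries $e_1,\dots,e_s$,
where $s=\rk_{F(t)}\varphi(A)$. Hence
$$
\rk\psi(A^{(k)})=ks-\sum_{j=1}^s\dim_FE/e_jE.
$$
The space $E/e_jE$ is a quotient of $F[t,t^{-1}]/(e_j)$, which has
dimension $w(e_j)$. The product $e_1\cdots e_s$ divides a non-zero
$s\times s$ minor of $\varphi(A)$, so $\sum_jw(e_j)\leq D$. Therefore
$ks-D\leq\rk\psi(A^{(k)})\leq ks$. Now take the minimum over $\psi$.
\end{proof}

This use of $F[t,t^{-1}]$ is classical in the study of cyclic covers
\cite{Mi}. What matters here is that $D$ does not depend on $F$, $\varphi$
or $u$. A related computation for a single polynomial appears in
\cite[Lemma 2.5]{Pa}.

For $p$ a prime number or $0$, let $\rk_pA$ be the largest order of a
minor of $A$ not lying in $p\Lambda$. This is the rank of $A$ over the
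fraction field of $\Lambda/p\Lambda$. Put
$$r(A)=\min_p\,\rk_pA.$$
Since $\rk_pA\leq\rk_0A$, the minimum is attained at a prime number. The
hypothesis of the next lemma says that all minors of $A$ are $\xi$-special
in the sense of \cite[\S3]{Pa}.

\begin{lemm}\label{generic}
If $\xi$ is injective on the support of each minor of $A$, then
$r(A,\xi)=r(A)$.
\end{lemm}

\begin{proof}
Each minor has the form $\delta=\sum_jn_jg_jt^j$ with $n_j\in\Z$ and
$g_j\in\Ker\xi$. Let $\varphi:R\to F$ be a homomorphism to a field of
characteristic $p$. All $\varphi(g_j)$ are non-zero, so
$\varphi(\delta)=0$ if and only if $\delta\in p\Lambda$. Thus
$\rk_{F(t)}\varphi(A)=\rk_pA$. Every characteristic occurs, since we may
send $\Ker\xi$ to $1$ in any field.
\end{proof}

\section{Morse numbers up to a bounded error}

We recall three facts about handles. Let $(W;V_0,V_1)$ be a compact
cobordism of dimension $d\geq6$. Assume that $W$, $V_0$ and $V_1$ are
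connected, and that both inclusions $V_j\subset W$ induce isomorphisms of
fundamental groups. Call a handle decomposition of $W$ on $V_0$
\emph{good} if the handles are attached in order of index and all indices
lie in $[2,d-2]$. After orienting the cores of the handles and lifting
them to $\wi W$, we obtain boundary matrices $\partial_i^W$ over
$\Z[\pi_1(W)]$ for $3\leq i\leq d-2$. The columns of $\partial_i^W$
correspond to the $i$-handles, and the rows to the $(i-1)$-handles.

\begin{itemize}
\item[(H1)] \emph{Elimination of the indices $0,1,d-1,d$.} A good
decomposition exists.
\item[(H2)] \emph{Handle addition.} Every elementary operation on
$\partial_i^W$ is realized by handle slides. The result is a good
decomposition with the same number of handles of each index.
\item[(H3)] \emph{Whitney trick and cancellation.} If a column of
$\partial_i^W$ equals $(1,0,\dots,0)^T$, then an $i$-handle can be
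cancelled against an $(i-1)$-handle. The result is a good decomposition
with two handles fewer.
\end{itemize}

These are the basic moves in the proof of the $s$-cobordism theorem; see
\cite{Ke}, \cite[Ch.~2]{LM} and \cite[Ch.~5]{Wa}. They require only the
stated condition on fundamental groups, and no condition on the homology
of $(W,V_0)$.

For a closed connected manifold $N$ with abelian fundamental group, write
$\nu_i(N)$ and $\nu(N)$ for the invariants of the $\Z[\pi_1(N)]$-complex
$C_*(\wi N)$. The following theorem is a coarse counterpart of Sharko's
results on minimal Morse functions \cite{Sh1,Sh2}. Allowing a bounded
error is what makes its proof elementary.

\begin{theo}\label{morse}
Let $N$ be a closed connected manifold of dimension $d\geq6$ with
$\pi_1(N)\approx\Z^m$, and put $K=m^2+2m+5$. Then
$$\nu(N)\leq\MM(N)\leq\nu(N)+2dK.$$
\end{theo}

\begin{proof}
A Morse function $f$ on $N$ with $n_i$ critical points of index $i$ yields
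a free complex with ranks $n_i$ which is homotopy equivalent to
$C_*(\wi N)$. Denote its boundary operators by $\partial_i^f$. By Lemma
\ref{inv},
\begin{equation}\label{count}
n_i=\nu_i(N)+\rho(\partial_i^f)+\rho(\partial_{i+1}^f).
\end{equation}
This gives the lower bound. For the upper bound it suffices to find a
handle decomposition of $N$ in which each of the $d$ boundary matrices has
minimal rank at most $K$.

\emph{Step 1.} As usual, we begin by removing two handlebodies which carry
the fundamental group. Let $U\subset N$ be any $d$-dimensional handlebody
with handles of index at most $2$. Its dual handles have index at least
$d-2\geq4$. Therefore
\begin{equation}\label{pi}
\partial U\subset U\ \text{ and }\ N\setminus\Int U\subset N\
\text{ induce isomorphisms on $\pi_0$ and $\pi_1$.}
\end{equation}

Take a ball in $N$ and attach to it, inside $N$, $m$ handles of index $1$
representing a basis of $\pi_1(N)$. By \eqref{pi} and general position,
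the $\binom m2$ commutators of these generators are represented by circles
in the boundary of this handlebody which bound disjoint embedded discs in
its complement. Attach tubular neighborhoods of the discs as $2$-handles.
We obtain a handlebody $U_0\subset N$ with $h=1+m+\binom m2$ handles, for
which $\pi_1(U_0)\to\pi_1(N)$ is an isomorphism. By \eqref{pi} we can
repeat the construction in $N\setminus U_0$, and obtain a second such
handlebody $U_1$. By \eqref{pi} again,
$$W=N\setminus\Int(U_0\cup U_1)$$
is a cobordism from $\partial U_0$ to $\partial U_1$ to which (H1)--(H3)
apply, and $\pi_1(W)\to\pi_1(N)$ is an isomorphism.

\emph{Step 2.} By (H1) we may choose a good decomposition of $W$ with the
least possible number of handles. The ring $\Z[\Z^m]$ is Noetherian of
Krull dimension $m+1$. If $\rho(\partial_i^W)\geq m+4$ for some $i$, then
Proposition \ref{pivot} with $s=m+2$, together with (H2) and (H3), gives a
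good decomposition with fewer handles. Hence $\rho(\partial_i^W)\leq m+3$
for all $i$.

Now build $N$ from the handles of $U_0$, then those of $W$, then the dual
handles of $U_1$. Deleting from a boundary matrix of $N$ the rows and
columns which belong to $U_0$ and $U_1$ leaves the corresponding matrix of
$W$ (possibly empty). At most $2h$ rows and columns are deleted in total.
So every boundary matrix of $N$ has minimal rank at most $m+3+2h=K$.
\end{proof}

\section{Proof of the main theorem}

Let $d=\dim M$, and let $c_i$ and $\partial_i$ refer to $C_*(\wi M)$, as
in the Introduction.

1) Fix $\xi\neq0$, and put
\begin{equation}\label{mu}
\mu(M,\xi)=\sum_{i=0}^dc_i-2\sum_{i=1}^dr(\partial_i,\xi).
\end{equation}
Let $D$ bound the widths of the non-zero minors of all the $\partial_i$.
The manifold $M(\xi,k)$ has universal cover $\wi M$. Its fundamental group
is isomorphic to $\Z^m$ and has group ring $\Lambda_k$. Thus
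$$\nu(M(\xi,k))=k\sum_{i=0}^dc_i-2\sum_{i=1}^d\rho(\partial_i^{(k)}).$$
Proposition \ref{cyclic} and Theorem \ref{morse} now give
$$k\,\mu(M,\xi)\leq\MM(M(\xi,k))\leq k\,\mu(M,\xi)+2d(D+K).$$

2) For distinct $g,g'\in G$, the set $\{\xi\mid\xi(g)=\xi(g')\}$ is the
kernel of a non-zero homomorphism $H^1(M)\to\Z$, so it is an integral
hyperplane. Let $\gM$ be the union of these hyperplanes over the finitely
many pairs $g\neq g'$ which lie in the support of one minor of some
$\partial_i$. For non-zero $\xi\notin\gM$, Lemma \ref{generic} gives
$r(\partial_i,\xi)=r(\partial_i)$ for all $i$.

The ideal of $j\times j$ minors of $\partial_{i+1}$ is non-zero exactly
when $j\leq\rk_0\partial_{i+1}$, and it lies in $p\Lambda$ exactly when
$j>\rk_p\partial_{i+1}$. Consequently
\begin{equation}\label{BQ}
\begin{aligned}
Q_i(M)&=\rk_0\partial_{i+1}-r(\partial_{i+1}),\\
B_i(M)&=c_i-\rk_0\partial_i-\rk_0\partial_{i+1},
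\end{aligned}
\end{equation}
the second equality being the usual formula for Betti numbers over a
field. Summing over $i$, we obtain
$$B(M)+2Q(M)=\sum_ic_i-2\sum_ir(\partial_i)=\mu(M,\xi).$$
This proves the Main Theorem. \qed

\begin{rema}\label{index}
Put $\mu_i=c_i-r(\partial_i,\xi)-r(\partial_{i+1},\xi)$. By \eqref{count}
and Proposition \ref{cyclic}, every Morse function on $M(\xi,k)$ has at
least $k\mu_i$ critical points of index $i$. The function constructed in
Theorem \ref{morse} has at most $k\mu_i+2(D+K)$ of them, for all $i$ at
once. For $\xi\notin\gM$, the equalities \eqref{BQ} give
$\mu_i=B_i(M)+Q_i(M)+Q_{i-1}(M)$. This recovers Remark~3 in the
Introduction of \cite{Pa}.
\end{rema}

\section{Further results}

Theorem \ref{morse} applies equally to covers which are not cyclic.
Identify $G$ with $\Z^m\subset\RR^m$. For a subgroup $H\subset G$ of
finite index, let $M_H$ be the corresponding cover of $M$, and let
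$\ell(H)$ be the least Euclidean length of a non-zero vector of $H$.

\begin{theo}\label{all}
Under the hypotheses of the Main Theorem there is a constant $\gamma$ such
that, for every subgroup $H\subset G$ of finite index,
$$
0\leq\frac{\MM(M_H)}{[G:H]}-\big(B(M)+2Q(M)\big)\leq\frac\gamma{\ell(H)}.
$$
\end{theo}

In the proof, the Smith normal form is replaced by a F{\o}lner set
argument of the kind used to approximate Betti numbers over a fixed field
\cite{El,LLS}.

\begin{proof}
Write $q=[G:H]$ and $\ell=\ell(H)$. Since $q\Z^m\subset H$, we have
$q\geq\ell$. For a matrix $A$ over $\Lambda$, let $A^H$ be the matrix of
the same map over $\Z[H]$. Choose a number $b$ greater than $\sqrt m$ and
greater than the lengths of all vectors in the supports of the minors of
$A$. Put $\varepsilon=2b/\ell$. We claim that
\begin{equation}\label{folner}
(1-2m\varepsilon)\,q\,r(A)\leq\rho(A^H)\leq q\,r(A).
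\end{equation}
The theorem follows from this claim for $A=\partial_1,\dots,\partial_d$,
together with Theorem \ref{morse} and the equalities
$$
\nu(M_H)=q\sum_ic_i-2\sum_i\rho(\partial_i^H),\qquad
B(M)+2Q(M)=\sum_ic_i-2\sum_ir(\partial_i).
$$

Let $\psi:\Z[H]\to F$ be a homomorphism to a field of characteristic $p$,
and put $E=\Lambda\otimes_\psi F$. This is an $F$-algebra of dimension
$q$, in which elements of $G$ from different cosets of $H$ are linearly
independent. The rank of $\psi(A^H)$ is the rank over $F$ of the map of
free $E$-modules defined by $A$.

If $F$ is the fraction field of $\Fp[H]$ and $\psi$ is the natural map,
then $E$ is the fraction field of $\Fp[G]$, and $\rk\psi(A^H)=q\rk_pA$.
This proves the second inequality in \eqref{folner}.

The first inequality is trivial if $\varepsilon\geq1/2$, so assume that
$\varepsilon<1/2$. Let $\psi$ be arbitrary, and choose a minor
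$\delta\notin p\Lambda$ of order $r=r(A)$. By Cramer's rule, the image of
the corresponding square submatrix over $E$ contains
$(\delta E)^{\oplus r}$. Hence
$$\rk\psi(A^H)\geq r\dim_F\delta E.$$

Let $\Omega\subset\RR^m$ be the set of points strictly closer to $0$ than
to any other point of $H$. It is convex, it has volume $q$, and its points
are distinct modulo $H$. It contains the open ball of radius $\ell/2$
about $0$. So $\varepsilon\Omega$ contains the support of $\delta$ and the
unit cube centered at $0$.

Put $S=G\cap(1-\varepsilon)\Omega$. The elements $g\delta$, $g\in S$, are
linearly independent in the integral domain $F[G]$. By convexity their
supports lie in $\Omega$, so they remain independent in $E$. Again by
convexity, the unit cubes centered at the points of $S$ cover
$(1-2\varepsilon)\Omega$. Therefore
$$\dim_F\delta E\geq|S|\geq(1-2\varepsilon)^mq\geq(1-2m\varepsilon)q,$$
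which proves \eqref{folner}.
\end{proof}

The following statement is the Conjecture in \cite[\S5.3]{Pa}, where it is
proved under an additional condition on the tower.

\begin{coro}
Under the hypotheses of the Main Theorem, let
$G=G_0\supset G_1\supset\cdots$ be subgroups of finite index with trivial
intersection. Then
$$\lim_{k\to\infty}\frac{\MM(M_{G_k})}{[G:G_k]}=B(M)+2Q(M).$$
\end{coro}

\begin{proof}
A ball in $\RR^m$ contains only finitely many points of $G$, so
$\ell(G_k)\to\infty$. Apply Theorem \ref{all}.
\end{proof}

\end{document}
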